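\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Classification of Complete Ricci-flat Metrics of Cohomogeneity One with Wallach Spaces as Principal Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all complete invariant Ricci-flat metrics on the vector bundles over $\mathbb{CP}^2$, $\mathbb{HP}^2$ and $\mathbb{OP}^2$ whose sphere bundles are the Wallach spaces. Up to homothety, the local solutions depend on one parameter $h\geq0$, and Chi proved completeness for small $h$. We show that the complete solutions form exactly one compact interval $[0,h_*]$. For $h<h_*$ the metric is asymptotic to the cone over the normal Einstein metric. The value $h_*$ is the only one for which the metric is asymptotic to the cone over a non-normal Einstein metric. Every solution with $h>h_*$ is incomplete.
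\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Main Result}
On a manifold of cohomogeneity one, the equation $\mathrm{Ric}(g)=0$ is a system of ODEs. Its local solutions near a singular orbit are well understood \cite{EW}, but it is usually hard to decide which of them are complete. We settle this question when $(G,H,K)$ is one of
\begin{align*}
&\text{I. }(SU(3),S(U(2)U(1)),T^2),\\
&\text{II. }(Sp(3),Sp(2)Sp(1),Sp(1)^3),\\
&\text{III. }(F_4,\mathrm{Spin}(9),\mathrm{Spin}(8)).
\end{align*}
Here $H/K=\mathbb S^d$ with $d=2,4,8$, and the manifold is $M=G\times_H\mathbb R^{d+1}$. The isotropy representation of the Wallach space $G/K$ is a sum of three inequivalent modules $\mathfrak p_i$ of dimension $d$, with $\mathfrak h=\mathfrak k\oplus\mathfrak p_1$. Let $Q$ be the normal metric for which $H/K$ has curvature $1$. An invariant metric on $M$ takes the form
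\[
g=dt^2+f_1^2\,Q|_{\mathfrak p_1}+f_2^2\,Q|_{\mathfrak p_2}+f_3^2\,Q|_{\mathfrak p_3}.
\]
By \cite{EW} and \cite[Section 2]{Chi}, the smooth invariant Ricci-flat metrics near the zero section are, up to scale, the solutions $g_h$, $h\in\mathbb R$, with
\begin{equation}\label{initial}
(f_1,f_2,f_3,\dot f_1,\dot f_2,\dot f_3)(0)=(0,1,1,1,-h,h).
\end{equation}
We always extend $g_h$ as far as possible. The principal curvatures of the zero section are $\pm h$, and multiplication by $-1$ in the fibres identifies $g_h$ with $g_{-h}$. A complete $g_h$ is called \emph{asymptotically conical} (AC) if each $\dot f_i$ has a positive limit $c_i$. Its limit is then the cone over $\sum c_i^2Q|_{\mathfrak p_i}$.

Up to scale and permutation, $G/K$ has two invariant Einstein metrics. One is the normal metric. The other, called the \emph{alternative} Einstein metric in \cite{Chi}, has $f_1^2=f_2^2=m_*f_3^2$, where $m_*=\frac12,\frac13,\frac27$ in the three cases. In Case I they are the nearly K\"ahler metric and the K\"ahler--Einstein metric.

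In Case I, $g_0$ is the $G_2$ metric of \cite{BS,GPP}. For the completeness of $g_0$ in the other cases, see \cite{Bohm,Wink}. Chi \cite[Theorems 1.2 and 1.5]{Chi} proved that, for sufficiently small $|h|$, the metric $g_h$ is complete and asymptotic to the cone over the normal Einstein metric. Recently Siffert \cite[Section 3.2]{Sif}, in work on Einstein metrics on $\mathbb S^7$, gave a threshold argument in Case I that produces a finite endpoint of Chi's family and determines its cone limit. Our result describes the whole parameter range in all three cases.

\begin{theorem}\label{main}
In each of Cases I--III there is a number $h_*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $|h|<h_*$, then $g_h$ is complete and AC, with limit the cone over the normal Einstein metric.
\item If $|h|=h_*$, then $g_h$ is complete and AC, with limit the cone over the alternative Einstein metric.
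\item If $|h|>h_*$, then $g_h$ is incomplete.
\end{enumerate}
The map $h\mapsto g_h$ is a bijection from $[0,h_*]$ to the set of homothety classes of complete invariant Ricci-flat metrics on $M$.
\end{theorem}

Thus every complete invariant Ricci-flat metric on $M$ is AC, and exactly one homothety class is asymptotic to the alternative cone. We claim no priority for the existence of the endpoint and its limit in Case I. A shooting argument produces a first threshold, but by itself it does not exclude further complete metrics beyond that threshold. Excluding them is the main work of this article. To our knowledge, part 3 is new in all three cases, and part 2 is new in Cases II and III. We do not obtain a closed formula for $h_*$.

\subsection{Organization}
Section \ref{local} recalls the polynomial form of the equations. Section \ref{complete} shows that each $g_h$ has one of the three behaviors in Theorem \ref{main}, and that the first and the third are open conditions. Section \ref{apriori} gives estimates for any solution with the second behavior.

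In Section \ref{variation} we differentiate such a solution with respect to $h$, keeping the volume of the principal orbit fixed. The variations of $f_3/f_1$ and $f_3/f_2$ satisfy a closed linear system, which can be rewritten as a cooperative one. Hence they stay positive. Section \ref{end} deduces that the family crosses every threshold in the same direction, so that there is only one. A similar scheme of barriers and positive variations is used for steady solitons in \cite[Section 6]{RT}. All decimal numbers below are exact constants, and no numerical integration is used.

\section{Local Solution and Critical Points}\label{local}
\subsection{The Polynomial System}
The Ricci tensor of $G/K$ involves the constants $b=\frac d8$ and $a=d-1+2b$. They satisfy $a\geq6b$ and $m_*=\frac{2b}{a-2b}$. Let $L$ be the shape operator of the principal orbits and let $\ell=\tr(L)/d$. While $\ell>0$, put
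\[
\eta=\log(f_1f_2f_3),\qquad x_i=\frac{\dot f_i}{\ell f_i},\qquad z_i=\frac{f_i^2}{\ell f_1f_2f_3}.
\]
Up to factors of $d$, these are the coordinates of \cite[Section 2.3]{Chi}, which go back to \cite{DW}. Define $R_1=az_2z_3+b(z_1^2-z_2^2-z_3^2)$, define $R_2,R_3$ cyclically, and let $S=R_1+R_2+R_3$. With $'=d/d\eta$, the Ricci-flat equations are
\begin{equation}\label{system}
x_i'=R_i-Sx_i,\qquad z_i'=z_i(|x|^2-1+2x_i),\qquad \sum x_i=1,\qquad S=d-|x|^2.
\end{equation}
In particular $S\leq d-\frac13$. The function $\Pi=z_1z_2z_3$, a form of B\"ohm's Lyapunov function \cite{Bohm}, satisfies
\begin{equation}\label{Pi}
\Pi'=(3|x|^2-1)\Pi\geq0,\qquad \frac{dt}{d\eta}=\frac1\ell=(e^\eta\Pi)^{1/3},\qquad \dot f_i=x_i\sqrt{z_i/\Pi}.
\end{equation}

From now on $\{j,k\}=\{1,2\}$. We write
\begin{gather*}
\pi_j=1-x_j,\qquad y_j=x_3-x_j,\qquad \omega_j=z_j/z_3,\\
s=z_1+z_2,\qquad \Omega=\omega_1+\omega_2,\qquad m=\sqrt{\omega_1\omega_2},\qquad D\varphi=\varphi'+S\varphi .
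\end{gather*}
Then $\pi_k=2x_3-y_j=2-2\pi_j+y_j$. The following identities come directly from \eqref{system}:
\begin{gather}
Dx_i=R_i,\qquad Dz_i=z_i(d-1+2x_i),\qquad \omega_j'=-2\omega_jy_j,\qquad z_3'=2z_3(x_3^2-x_1x_2),\label{id1}\\
D\pi_j=z_j\big(a(z_k+z_3)-2bz_j\big),\qquad Dy_j=E_j:=(z_3-z_j)\big(2b(z_3+z_j)-az_k\big),\label{id2}\\
R_3=(a+2b)z_1z_2+b(z_3^2-s^2),\qquad R_1+R_2=z_3(as-2bz_3).\label{id3}
\end{gather}
With $\zeta=z_3+z_k$ and $\delta=z_3-z_k$, the last equation of \eqref{system} reads
\begin{equation}\label{cons}
S=az_j\zeta-bz_j^2+\tfrac{d-1}4\zeta^2-\tfrac{a+2b}4\delta^2=d-1+2\pi_j-\tfrac32\pi_j^2-\tfrac12y_k^2.
\end{equation}

\subsection{Critical Points and Linearization}
The cones over the normal and the alternative Einstein metric are critical points $p_1$ and $p_2$, both with $x=(\frac13,\frac13,\frac13)$. At $p_1$ the $z_i$ are equal. At $p_2$ we have $z=(z_*,z_*,z_*/m_*)$, where $z_*^2=\frac5{18},\frac{22}{135},\frac{92}{693}$ in the three cases. Put $\Pi_*=\Pi(p_2)$.

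The metric $g_h$ gives a maximal integral curve $\gamma_h$ emanating from $p_0=(1,0,0,0,1,1)$. By \cite[Section 2.3]{Chi}, this point is hyperbolic and its unstable eigenvalues are $1$ and $2$. The first has the eigenvector $(0,-1,1,0,-2,2)$, and $dz_1\neq0$ on the eigenvector of the second. The invariant set $\{z_1=0\}$ meets the unstable manifold in an analytic curve tangent to the first eigenvector. Hence the resonant term in the Poincar\'e--Dulac normal form vanishes, and the flow on the unstable manifold is analytically linearizable. Comparing with \eqref{initial}, we obtain an analytic map $\Psi$ such that, as $\eta\to-\infty$,
\begin{equation}\label{exp}
\gamma_h(\eta)=\Psi(he^\eta,e^{2\eta})=p_0+he^\eta(0,-1,1,0,-2,2)+O(e^{2\eta}),\qquad \log z_1=2\eta+O(e^{2\eta}).
\end{equation}
These expansions may be differentiated in $h$ and $\eta$, and $z_1=0$ on $\Psi(\cdot,0)$.

We have $D\varphi=W^{-1}(W\varphi)'$ with $W=\exp\int S$, and $W\to0$ as $\eta\to-\infty$ because $S(p_0)=d-1$. So if $\varphi$ is bounded near $-\infty$, then $D\varphi>0$ implies $\varphi>0$, and $D\varphi=0$ implies $\varphi=0$. In the same way \eqref{id1} and \eqref{id2} give
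\begin{equation}\label{pi1}
\pi_1=\tfrac{2a}{d+1}z_1+O(e^{4\eta}).
\end{equation}

\section{Completeness and Asymptotic Limit}\label{complete}
Assume $h\geq0$. We use one global result of Chi \cite[Propositions 3.2 and 3.4]{Chi}: \emph{for every $h\geq0$, the inequalities $z_3\geq z_1$ and $z_3\geq z_2$ hold along $\gamma_h$.} They give $R_3>0$ and $D\pi_j>0$, and hence
\begin{equation}\label{basic}
0<\omega_j\leq1,\qquad x_3>0,\qquad -x_3<x_j<1,\qquad S>d-1-2x_3^2.
\end{equation}

\begin{lemma}\label{tri}
If $\Pi$ is bounded along $\gamma_h$, then $\gamma_h$ converges to $p_1$ or $p_2$, and $g_h$ is complete and AC with the corresponding limit. Otherwise $g_h$ is incomplete.
\end{lemma}
\begin{proof}
By \eqref{id3} we have $2R_3+S\geq bz_3^2+s(az_3-3bs)\geq bz_3^2$. Therefore
\begin{equation}\label{x3}
x_3'\geq\tfrac b2z_3^2+(x_3^2-d)(x_3+\tfrac12).
\end{equation}

Suppose that $\Pi$ is bounded. By \eqref{Pi}, $\sum(x_i-\frac13)^2$ is integrable in forward time. So the oscillation of $\log z_i$ on intervals of length at most $2$ is uniformly bounded. Since $|x|^2=d-S$, the curve is defined on $\mathbb R$. For each large $\eta_1$ there is $\eta_2\in[\eta_1+1,\eta_1+2]$ with $x_3(\eta_2)\leq1$. Integrating \eqref{x3} bounds $\int_{\eta_1}^{\eta_2}z_3^2$ uniformly, so $\gamma_h$ is bounded. On its connected limit set $\Pi$ is a positive constant. There $x_i\equiv\frac13$ and $E_1=E_2=0$, which together with $0<\omega_j\leq1$ leaves only $p_1$ and $p_2$. The claims about $g_h$ follow from \eqref{Pi}.

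Suppose that $\Pi\to\infty$. Then $z_3\geq\Pi^{1/3}\to\infty$, and \eqref{x3} eventually gives
\[
x_3'\geq c\big(z_3^2+(1+x_3)^3\big)\geq2cz_3(1+x_3)^{3/2}
\]
for some $c>0$. So $z_3$ is integrable in forward time. By \eqref{Pi}, $\eta$ stays bounded above, $t$ tends to a finite $t_0$, and $\ell\to0$. If $g_h$ were complete, the inequality $\frac d{dt}\tr(L)=-\tr(L^2)\leq-\tr(L)^2/(3d)$ would force $L=0$ for $t\geq t_0$. The orbits would then be Ricci-flat, which is impossible.
\end{proof}

Thus $[0,\infty)$ is the disjoint union of
\[
\mathcal A=\{h:\gamma_h\to p_1\},\qquad \mathcal B=\{h:\gamma_h\to p_2\},\qquad \mathcal C=\{h: g_h\text{ is incomplete}\}.
\]
The next proof uses computations from \cite[Lemma 3.6 and Section 5]{Chi}.

\begin{lemma}\label{capture}
If $m\geq m_*$ or $\Omega\geq1$ at some point of $\gamma_h$, then $h\in\mathcal A$. In particular $0\in\mathcal A$.
\end{lemma}
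\begin{proof}
The expression
\begin{equation}\label{Shat}
S/z_3^2=a\Omega-b\Omega^2+(a+2b)m^2-b
\end{equation}
increases with $\Omega\in[0,2]$ and with $m$, and $\Omega\geq2m$. So it has a positive lower bound where $m\geq m_*$ or $\Omega\geq1$, and $\Pi$ is bounded there. For $h=0$ we have $\omega_2\equiv1$, and Lemma \ref{tri} gives $0\in\mathcal A$.

For $h>0$ we have $m<m_*$ and $\Omega<1$ initially. From \eqref{id1} and \eqref{id2},
\begin{align*}
D(\log m)'&=z_3^2\big(a\Omega+2b(\omega_1^2+\omega_2^2)-2am^2-4b\big)\geq4bz_3^2(1-m)(m/m_*-1),\\
D\Omega'&=4\sum\omega_jy_j^2+z_3^2\Big(\big((a-2b)\Omega-4b\big)\sum\omega_j(1-\omega_j)+(a+2b)(\omega_1-\omega_2)^2(\Omega-1)\Big).
\end{align*}
Also $(a-2b)\Omega-4b\geq4b(\Omega-1)$. So each of $\varphi=\log(m/m_*)$ and $\varphi=\Omega-1$ satisfies $D\varphi'\geq c\varphi$ with a continuous function $c\geq0$. Hence $\varphi$ is nondecreasing after its first zero, and $\gamma_h$ converges by Lemma \ref{tri}. If the limit were $p_2$, then $\varphi$ would vanish from that zero on. The formulas above would force $y_1\equiv y_2\equiv0$, so the curve would be constant, which it is not.
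\end{proof}

\begin{lemma}\label{open}
We have $h\in\mathcal A$ if and only if $\gamma_h$ meets $\{m>m_*\}$. We have $h\in\mathcal C$ if and only if $\gamma_h$ meets $\{m<m_*,\ \Pi>\Pi_*\}$. Hence $\mathcal A$ and $\mathcal C$ are open in $[0,\infty)$. All large $h$ belong to $\mathcal C$.
\end{lemma}
\begin{proof}
By \eqref{Shat}, a point with $m=m_*$ and $\Pi>\Pi_*$ would have $S>S(p_2)=d-\frac13$. So $\gamma_h$ cannot leave the second set. Both equivalences now follow from Lemmas \ref{tri} and \ref{capture}.

As $h\to\infty$, the curves $\gamma_h(\eta-\log h)$ converge to the integral curve that starts as $\Psi(e^\eta,0)$. On it $z_1=0$ and $x_1=1$, so
\[
Dx_3=R_3=bz_3^2(1-\omega_2^2),\qquad \omega_2'=-4\omega_2x_3,\qquad z_3'=2z_3x_3(1+x_3).
\]
Thus $x_3>0$, and $R_3$ is positive and increasing. If $x_3$ were bounded, this curve would exist for all time and satisfy $\liminf x_3>0$. Then $R_3\to\infty$, a contradiction. So for large $h$ the curve $\gamma_h$ reaches $x_3>\sqrt d$. There $S<0$ and $x_3'>0$, so it converges to neither $p_1$ nor $p_2$.
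\end{proof}

\section{Estimates for Curves Converging to $p_2$}\label{apriori}
In this section and the next, fix $h\in\mathcal B$. Then $h>0$, and along $\gamma_h$ we have
\begin{equation}\label{B}
s<z_3,\qquad m<m_*,\qquad \Pi\leq\Pi_*,\qquad z_1z_2=(m\Pi)^{2/3}\leq z_*^2.
\end{equation}

\subsection{General Estimates}
In Case I the functions $\pi_j-z_j$ below are among those whose vanishing expresses the $G_2$ condition \cite[Remark 3.3]{Chi}.

\begin{proposition}\label{F}
We have $y_j<\sqrt{2b}\,(z_3-z_j)$. In Cases I and II we also have $z_j<\pi_j$.
\end{proposition}
\begin{proof}
The function $\sqrt{2b}(z_3-z_j)-y_j$ is initially positive by \eqref{exp}. At a zero its derivative is $(z_3-z_j)\big(\sqrt{2b}(d-1+\pi_k)+az_k\big)>0$. This proves the first claim.

The function $\pi_2-z_2$ is initially positive by \eqref{exp}, and so is $\pi_1-z_1$ in Case II by \eqref{pi1}. In Case I, \eqref{cons} and \eqref{pi1} give $z_2+z_3=2-z_1+6h^2z_1+o(z_1)$. Hence $D(\pi_1-z_1)=(9h^2+o(1))z_1^2$, and $\pi_1-z_1$ is initially positive here too.

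Suppose that $z_j=\pi_j=z$ at some point. In the notation of \eqref{cons}, the derivative of $\pi_j-z_j$ is $\frac32z(\zeta-2+z)$ in Case I and $z(4\zeta-5+z)$ in Case II. We show that it is positive. This is clear if $z\geq1$, because $\zeta>z$. Let $z<1$. We have $\delta>z$ and $-\delta<-z<y_k<\delta$. So \eqref{cons} gives
\[
\tfrac14\zeta^2+\tfrac32z\zeta>1+2z-\tfrac54z^2\quad\text{(Case I)},\qquad
\tfrac34\zeta^2+4z\zeta>3+2z-\tfrac14z^2\quad\text{(Case II)}.
\]
In Case I the two sides agree at $\zeta=2-z$. In Case II, at $\zeta=\frac{5-z}4$ the right side exceeds the left by $\frac9{64}(1-z)(13-5z)$. So $\zeta$ is larger than these values, as required.
\end{proof}

\begin{proposition}\label{X}
We have $x_3<\frac25$ in Case I, $x_3<\frac12$ in Case II, and $x_3<1$ in Case III. In Case I we also have $z_3<\frac52$.
\end{proposition}
\begin{proof}
The limits of $x_3$ at the two ends are $0$ and $\frac13$. If the bound fails, then $x_3$ attains a maximum $\xi$ that violates it. At that point $R_3=\xi S$, and
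\[
0\geq x_3''=2z_3^2(c_1y_1+c_2y_2),\qquad c_j=\omega_j\big(a\xi+(1-\xi)(2b\omega_j-a\omega_k)\big).
\]
If $\xi\geq1$, all $c_j$ and $y_j$ are positive, which is impossible. This settles Case III.

In the other cases put $\tau=\xi/(1-\xi)$, and choose $j$ with $r=\omega_k/\omega_j\leq1$. In Case II we have $\tau\geq1>\Omega$. In Case I we have $\tau\geq\frac23$, and \eqref{id3} gives $\frac14(1-\Omega^2)+2m^2\geq\Omega-\frac13$. This implies first $\Omega<\frac34$ and then $\omega_j<\frac23$. So in both cases $\omega_j<\tau$ and $c_j\geq c_k>0$. Since $y_1+y_2=3\xi-1>0$, we get $r<1$ and $-y_j\geq(3\xi-1)\Theta$, where
\[
\Theta=\frac{c_k}{c_j-c_k}=\frac r{1-r}\left(1-\frac{(a+2b)\Omega}{(1+r)(a\tau+2b\Omega)}\right).
\]
Thus $\pi:=\pi_j\leq(1-\xi)\big(1-(2\tau-1)\Theta\big)$. By \eqref{id3} and Proposition \ref{F}, $(1-\xi)S\leq\frac{a^2}{8b}s^2\leq\frac{a^2}{8b}(1+r)^2\pi^2$. Also $0<y_k=2\xi-\pi\leq2-3\pi$. With \eqref{cons} we obtain
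\begin{equation}\label{squeeze}
d-3+8\pi-6\pi^2\leq S\leq\frac{a^2}{8b}(1+r)^2\big(1-(2\tau-1)\Theta\big)\pi.
\end{equation}

In Case II we have $\Theta\geq r^2$ and $(1+r)^2(1-r^2)\leq\frac{27}{16}$, so $S<7\pi$. But the left side of \eqref{squeeze} is at least $7\pi$, because $0<\pi\leq\frac12$. This is a contradiction.

In Case I we have $\Theta\geq\frac{r(11r-1)}{11(1-r^2)}\geq4r-2$. The second inequality says that $44r^3-11r^2-45r+22\geq0$. With $r=\frac23+\epsilon$, this cubic is $\frac4{27}-\epsilon+77\epsilon^2+44\epsilon^3\geq\frac4{27}-\epsilon+47\epsilon^2>0$. Since $\frac13(1+r)^2(5-4r)\leq\frac94$, we get $S<2.54\pi$. As $\pi<\frac35$, \eqref{squeeze} forces $\pi<0.26$. On the other hand,
\[
\tfrac12y_k^2\leq\tfrac14z_3^2\leq R_3+\tfrac14z_j^2\leq S+\tfrac14\pi^2.
\]
So \eqref{cons} gives $1+2\pi-\frac74\pi^2\leq2S<5.08\pi$, which is false for $0<\pi<0.26$.

Finally, suppose that $z_3$ reaches $\frac52$ in Case I. Then it attains a maximum. There $x_1x_2=x_3^2$, so $x_1,x_2>0$, $x_3\leq\frac13$ and $z_j<1$. The second derivative test gives $2x_3R_3\leq x_2R_1+x_1R_2$. We have
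\[
R_3\geq\tfrac14(z_3^2-1),\qquad R_j\leq\tfrac32\pi_kz_3-\tfrac14(z_3^2-1),\qquad x_1\pi_1+x_2\pi_2=x_3(1+x_3).
\]
It follows that $z_3^2-1\leq6x_3z_3\leq2z_3$, so $z_3<\frac52$, a contradiction.
\end{proof}

\subsection{Further Estimates in Case I}
\begin{proposition}\label{pointwise}
In Case I the following hold.
\begin{enumerate}
\item $S>0.68$, $s>\frac12$, and $s^2+2z_1z_2\leq S\leq2s^2+2z_1z_2$.
\item If $y_j\geq0$, then $z_j\geq\frac12\pi_jy_j$.
\item If $y_j\geq0$ and $z_k\leq\frac12$, then $E_j>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The bound $S>0.68$ comes from \eqref{basic}. The identity
\begin{equation}\label{SI}
S=s^2+2z_1z_2+\tfrac14(z_3-s)(5s-z_3)
\end{equation}
gives $S\leq2s^2+2z_1z_2\leq\frac52s^2$. So $s>\frac12$ and $z_3<5s$, which gives the remaining bound.

2. Put $y=y_j$ and $w=\pi_k$. Then $y+w<0.8$ and $\pi_j<1.4$. If $z_j<0.7y$, then part 1, \eqref{cons} and $z_k<w$ give
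\[
1+2w\leq1.48y^2+4.2yw+3.5w^2\leq0.9472+0.992w+0.78w^2.
\]
This is false for $0<w<0.8$.

3. If $E_j\leq0$, then $z_j+z_3\leq3z_k$. Since $0\leq y_j<z_3-z_j$, equation \eqref{cons} with $j$ and $k$ exchanged gives $1+2w-\frac32w^2<\frac{13}2z_k^2\leq\frac{13}2\min(w,\frac12)^2$. This too is false for $0<w<0.8$.
\end{proof}

In Case I we have $\Pi_*=2(5/18)^{3/2}>0.29$. So there is a first time $T$ at which both $x_1\leq\frac12$ and $\Pi\geq0.27$.

\begin{proposition}\label{before}
In Case I, for $\eta\leq T$ we have $z_1\leq\frac12$ and $y_2>0$. Moreover, at each such time $z_2\leq z_1$ or $\pi_1/z_1\leq\pi_2/z_2$.
\end{proposition}
\begin{proof}
By Proposition \ref{pointwise}(3), $y_2$ stays positive while $z_1\leq\frac12$. When $z_1$ first equals $\frac12$, we have $x_1\leq\frac12$ and $x_2\leq x_3\leq\frac25$, so $S\geq1.58$. Since $S=2z_1^2+2z_2z_3-\frac14(z_2+z_3-3z_1)^2$, we get $\Pi\geq0.27$. So this time is not earlier than $T$.

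Put $C_j=\pi_j/z_j>1$. By \eqref{exp} and \eqref{pi1}, initially $z_2>z_1$ and $C_2>C_1$. We have
\[
(\log C_j)'=\frac{\frac32(z_1+z_2+z_3)-2z_j}{C_j}-3+2C_jz_j.
\]
Where $C_1=C_2=C$, the derivative of $\log(C_2/C_1)$ is $2(z_2-z_1)(C-C^{-1})$. So $C_2\geq C_1$ until $z_2=z_1$ for the first time.

It remains to show that no later interval with $z_2>z_1$ begins before $T$. At its left endpoint we would have $z_1=z_2$ and $x_1\leq x_2\leq x_3\leq\frac25$. Hence $x_1\leq\frac13$ and $S\geq1.64$. For $z_1=z_2$ the quantity $S\Pi^{-2/3}=(3m+m^2-\frac14)m^{-4/3}$ increases with $m\in(0,m_*]$. So $\Pi\geq(\frac35S)^{3/2}\Pi_*>0.27$, contrary to the definition of $T$.
\end{proof}

\begin{proposition}\label{after}
In Case I, for $\eta\geq T$ we have
\[
s<\tfrac{13}{12},\qquad R_3-\tfrac14S\geq\tfrac7{90}+\tfrac78\big(x_j-\tfrac13\big)^2,\qquad x_3>\tfrac14.
\]
\end{proposition}
\begin{proof}
We first prove $s<\frac{13}{12}$ and $R_3\geq1.05-\frac13S$. Note that $R_3=2\Pi/z_3+\frac14(z_3^2-s^2)$ and $\Pi\geq0.27$.

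If $z_3\leq2s$, then $s^2\leq S-R_3$ by \eqref{id3}. The AM--GM inequality gives
\[
R_3\geq3(\Pi^2/4)^{1/3}-\tfrac14s^2\geq0.789-\tfrac14(S-R_3).
\]
So $R_3\geq1.052-\frac13S$, and $s^2\leq\frac{20}9-1.052<(\frac{13}{12})^2$.

If $z_3\geq2s$, then $s<1$, since otherwise \eqref{SI} and $z_3<\frac52$ give $S\geq\frac74$. Also $z_3^3\geq16\Pi$, so $z_3>1.62$. Hence $R_3\geq0.54/z_3+\frac3{16}z_3^2>0.825>1.05-\frac13S$.

It follows that $R_3-\frac14S\geq\frac7{90}+\frac7{12}(|x|^2-\frac13)$, and $|x|^2-\frac13\geq\frac32(x_j-\frac13)^2$. Finally, $x_3=\frac12(\pi_1+y_2)>\frac14$ at $T$, and $D(x_3-\frac14)=R_3-\frac14S>0$ afterwards.
\end{proof}

\section{Variation of the Parameter}\label{variation}
\subsection{The Linearized System}
Let $u_j=-\frac12\partial_h\log\omega_j=\partial_h\log(f_3/f_j)$, the derivative being taken at fixed $\eta$. By \eqref{exp},
\begin{equation}\label{u0}
u_1\sim u_1'\sim e^\eta,\qquad u_2\sim u_2'\sim2e^\eta\qquad(\eta\to-\infty).
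\end{equation}

\begin{proposition}\label{lin}
We have $u_j''+Su_j'=\cM_{jj}u_j+\cM_{jk}u_k$, where
\[
\cM_{jj}=2D(\pi_jy_j)+8bz_j^2-2az_1z_2,\qquad \cM_{jk}=2D(\pi_ky_j)+2az_k(z_3-z_j).
\]
\end{proposition}
\begin{proof}
Let $I=\sum_{i=1}^3(1-x_i)\partial_h\log z_i$. Since $D(1-x_i)=S-R_i=z_i\,\partial S/\partial z_i$,
\[
DI=\partial_hS+\sum_i(1-x_i)\,\partial_h(|x|^2+2x_i)=\partial_h(S+|x|^2)=0.
\]
So $I=0$. (This is an instance of the Schl\"afli formula of \cite{RS}.) It says that $\kappa:=\partial_h\log z_3$ equals $\pi_1u_1+\pi_2u_2$. Also $\partial_h\log z_j=\kappa-2u_j$ and $\partial_hy_j=u_j'$.

For fixed $y_j$, the right side of $y_j'=E_j-Sy_j$ is a quadratic form in $z$. Differentiating in $h$ therefore gives
\[
u_j''+Su_j'=2\kappa y_j'-2\sum_{i=1}^2u_i\Big(z_i\frac{\partial E_j}{\partial z_i}-y_jD\pi_i\Big).
\]
Now use $D(\pi_iy_j)=\pi_iy_j'+y_jD\pi_i$.
\end{proof}

\subsection{The Off-diagonal Terms}
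\begin{lemma}\label{off}
Both $\cM_{12}$ and $\cM_{21}$ are positive along $\gamma_h$.
\end{lemma}
\begin{proof}
Write $\omega=\omega_j$, $\sigma=\omega_k$, $x=x_k$, $\pi=1-x$ and $y=y_j$. Then $\omega+\sigma<1$, $|x|<1$ and $y>-\min(1,\pi)$. Put
\[
\rho=a\omega-b-b\omega^2,\qquad A=2b(1-\omega^2)-y\rho,\qquad B=2b\pi+ax\sigma.
\]
The function $\Phi=\cM_{jk}/(2z_3^2)$ has the three forms
\begin{align}
\Phi&=z_3^{-2}(\pi y'+yD\pi)+a\sigma(1-\omega)\label{Pa}\\
&=(1-\omega)(B+2b\pi\omega)-z_3^{-2}yx'\label{Pb}\\
&=\pi A+ax\sigma\big(1-\omega+y(1+\omega)\big)-by\sigma^2(1+x).\label{Pc}
\end{align}

\emph{Step 1: $A>0$ and $B>0$.} Both hold initially by \eqref{exp}; for $j=2$ one finds $A\sim2he^\eta$. If $y\leq0$, then $A>0$, because $\rho<0$ forces $\omega<\frac15$ and $y\rho<b$. So at a zero of $A$ we have $y>0$ and $\rho>0$. There $\omega'<0$, and $y'\leq z_3^2A=0$ because $S\geq z_3^2\rho$. Hence $A'=-(4b\omega+y(a-2b\omega))\omega'-\rho y'>0$.

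At a zero of $B$ we have $x<0$, so $\sigma'<0$ and $a\sigma>2b$. Since $R_k\geq-bz_3^2$,
\[
x'=\pi R_k-xD\pi=\pi\Big(R_k+\tfrac{2b}az_3^2\big(a(1+\omega)-2b\sigma\big)\Big)>0.
\]
Hence $B'=ax\sigma'+(a\sigma-2b)x'>0$. So neither function has a first zero.

\emph{Step 2: $\Phi>0$ where $y\leq0$.} The expression \eqref{Pc} is affine in $y$, and it is positive at $y=0$ because $B>0$. So it suffices to evaluate it at $y=-\min(1,\pi)$. If $x\leq0$, its value at $y=-1$ is
\[
\pi(b+a\omega-3b\omega^2)-2ax\sigma\omega+b\sigma^2(1+x)>0.
\]
If $x>0$, its value at $y=-\pi$ is at least
\[
aP+b\pi\big(2-\pi-(2+\pi)\omega^2\big),\qquad P=\pi^2\omega+x\sigma\big(x-(1+\pi)\omega\big).
\]
Put $\epsilon=\max(\omega-x,0)$. The function $P$ is affine in $\sigma\in[0,1-\omega]$, with end values $\pi^2\omega$ and $(\omega-x)^2+\pi^2\omega(1-\omega)$. It decreases in $\sigma$ if $\omega>x$. Hence $P\geq\epsilon^2$. Moreover,
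\[
2-\pi-(2+\pi)\omega^2=2\pi-\pi^3-(2+\pi)(\omega+x)(\omega-x)\geq\pi-4\epsilon.
\]
So the value is at least $b(6\epsilon^2-4\pi\epsilon+\pi^2)>0$.

\emph{Step 3: $\Phi$ has no zero.} If $y>0$ and $x\geq\frac15$, then $ax\geq b(1+x)$, and \eqref{Pc} is positive. So $\Phi>0$ initially, and at a first zero we have $y>0$ and $x<\frac15$. There $y'<0$ by \eqref{Pa}, and $x'>0$ by \eqref{Pb}.

Regard $\Phi$ as the polynomial \eqref{Pc} in $(x,y,\sigma,\omega)$. By \eqref{Pa} and \eqref{Pb}, $\Phi_x=-z_3^{-2}y'$ and $\Phi_y=-z_3^{-2}x'$. Therefore
\[
\Phi'=-2z_3^{-2}x'y'-2(y_k\sigma\Phi_\sigma+y\omega\Phi_\omega),
\]
where $y_k=\frac12(1+y-3x)>0$ and
\begin{align*}
\sigma\Phi_\sigma&=ax\sigma\big(1-\omega+y(1+\omega)\big)-2by\sigma^2(1+x),\\
\Phi_\omega&=-\pi\big(4b\omega+y(a-2b\omega)\big)+ax\sigma(y-1).
\end{align*}
If $0\leq x<\frac15$, then $\Phi_\omega<0$, and $\Phi=0$ gives $\sigma\Phi_\sigma=-\pi A-by\sigma^2(1+x)<0$. If $x<0$, then $y_k>\frac12$, $\sigma\Phi_\sigma\leq-2a|x|\sigma y\omega$ and $\Phi_\omega\leq a|x|\sigma$. In both cases $y_k\sigma\Phi_\sigma+y\omega\Phi_\omega\leq0$. So $\Phi'>0$, which is impossible at a first zero.
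\end{proof}

\subsection{The Diagonal Terms}
The entries $\cM_{jj}$ can be negative. We absorb them with a Riccati inequality. Define $\lambda_j=\mu_j-2\pi_jy_j$, where $\mu_j=4$ in Case III and $\mu_j=\frac54$ in Case II. In Case I take
\begin{align*}
&\mu_1=2z_1,\qquad \mu_2=2z_2+\tfrac12y_2&&(\eta<T),\\
&\mu_j=2z_j+\max\big(x_3-\tfrac14,\tfrac12y_j\big)&&(\eta\geq T).
\end{align*}
Each $\lambda_j$ is locally Lipschitz, apart from a jump at $T$ in Case I. That jump is nonnegative by Proposition \ref{after}. The limit of $\lambda_j$ at $-\infty$ is nonnegative, and its limit at $+\infty$ lies in $(0,d-\frac13)$. Put
\begin{equation}\label{N}
N_j=\cM_{jj}+D\lambda_j-\lambda_j^2=8bz_j^2-2az_1z_2+D\mu_j-\lambda_j^2.
\end{equation}
In the next two proofs we drop the index from $N_j,x_j,y_j,z_j,\pi_j,\mu_j$.

\begin{lemma}\label{diag23}
In Cases II and III we have $N_j\geq0$.
\end{lemma}
\begin{proof}
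Put $\nu=-2\pi y$. If $\nu\geq0$, then $\nu\leq\frac12(1-x_3)^2$. If $\nu\leq0$, then $|\nu|\leq4x_3(1+x_3)$ by \eqref{basic}.

In Case III, \eqref{B} gives $N\geq4S-3-(4+\nu)^2$, and $S\geq5+2(1-x_3^2)$. For $-8\leq\nu\leq0$ this gives $N\geq1$. For $\nu\geq0$ we have $S\geq5+4\nu$, and again $N>0$.

In Case II, \eqref{B} gives $N\geq\frac54S-\frac{21}{16}-(\frac54+\nu)^2$, and $S\geq\frac52$. This settles $-\frac52\leq\nu\leq0$. For $\nu\geq0$ we use $S=3+\nu+4\pi x_3-2x_3^2$ and $\nu^2\leq\frac12\nu$ to get
\[
N\geq\tfrac78-\tfrac74\nu-\tfrac52x_3^2\geq\tfrac74x_3-\tfrac{27}8x_3^2\geq0.
\]
If $-3\leq\nu<-\frac52$, then $\frac56<y<1$ and $\pi_k<\frac16$. So $S\geq\frac52+\pi_k$ by \eqref{cons}, and $4z^2-8zz_k\geq-4z_k^2\geq-\pi_k$. Now \eqref{N} gives $N\geq\frac{25}8-\frac{49}{16}>0$.
\end{proof}

\begin{lemma}\label{diag1}
In Case I we have $N_j\geq0$ almost everywhere.
\end{lemma}
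\begin{proof}
\emph{Step 1.} We first treat $\mu=2z+cy$ with $y\geq0$, in two situations:
\begin{enumerate}
\item[(i)] $c=\frac12$ and $z_k\leq\frac12$;
\item[(ii)] $c=0$ and $y\leq\frac15$.
\end{enumerate}
Situation (i) covers $j=2$ for $\eta<T$. It also covers the times $\eta\geq T$ with $\frac12y\geq x_3-\frac14$, since then $\pi_k\leq\frac12$. Situation (ii) covers $j=1$ for $\eta<T$ when $y_1\geq0$, since $y_1+y_2=3x_3-1$.

We have $y<0.8$ and $0.6+y<\pi<1.4$, so $y/\pi\leq\frac47$ and $y/\pi^2\leq\frac12$. Formula \eqref{N} becomes $N=n(z)+cE_j$, where
\[
n(z)=z\big(2(\pi-z)+3(\pi_k-z_k)+(8\pi-3-4c)y\big)-(2\pi-c)^2y^2.
\]
By Propositions \ref{F} and \ref{pointwise}, $cE_j\geq0$ and $\frac12\pi y\leq z\leq\pi$. As $n$ is concave, it suffices to check the two endpoints. In both situations,
\[
n(\tfrac12\pi y)\geq\pi^2y\Big(1-\frac y2-\Big(\frac32-2c\Big)\frac y\pi-c^2\frac y{\pi^2}\Big)\geq0.
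\]
In (ii) we have $n(\pi)\geq\pi y(8\pi-3-4\pi y)\geq0$. In (i) we have
\[
n(\pi)\geq\pi\big(3(\pi_k-z_k)+y\psi(\pi)\big),\qquad \psi(\pi)=8\pi-5-\tfrac47(2\pi-\tfrac12)^2.
\]
The concave function $\psi$ is positive on $[0.75,1.4]$ and exceeds $-1$ on $[0.6,0.75]$. On the latter interval $\pi_k-z_k\geq\frac32-2\pi+y\geq y$. So $n(\pi)\geq0$.

\emph{Step 2.} Let $j=1$, $\eta<T$ and $\beta=-y>0$. Since $y_2>0$, we have $\beta<\beta_0:=1-\frac32\pi$. So $\pi<\frac23$ and $\pi\beta\leq\frac16$. With $C=\pi/z$,
\begin{equation}\label{Nz}
N/z=6-4\pi-8\pi\beta-2z-3z_2-4C\pi\beta^2.
\end{equation}
By Proposition \ref{before}, one of the following holds.

(a) $z_2\leq z$. Then $\frac14<z\leq\frac12$. Since $6-4\pi-8\pi\beta_0\geq3$, we get $N/z\geq3-\frac52-\frac49>0$.

(b) $z_2\leq\pi_2/C$ and $C\geq\frac76$. Then $C\leq(1+x_3)/s<2.8$, and
\[
N/z\geq q(C):=6-4\pi-8\pi\beta-\frac{6-4\pi-3\beta}C-4C\pi\beta^2.
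\]
Since $6-4\pi-3\beta\geq3$ and $4\pi\beta^2\leq\frac23$, we have $q(C)-q(\frac76)\geq(C-\frac76)(\frac{18}{7C}-\frac23)\geq0$. Now $q(\frac76)$ is concave in $\beta$ and positive at $\beta=0$. At $\beta=\beta_0$, with $\pi=\frac49+\epsilon$,
\[
42\,q(\tfrac76)=144-718\pi+1092\pi^2-441\pi^3\geq1.8-9|\epsilon|+400\epsilon^2>0.
\]

(c) $C\leq\frac76$. Put $S_0=1+2\pi-\frac32\pi^2\geq S$. Proposition \ref{pointwise}(1) gives $2z+3z_2\leq3\sqrt{S_0+3z^2}-4z$. The right side decreases for $z\in[0,\frac12]$, and $z\geq\frac67\pi$. Hence
\[
2z+3z_2\leq3\sqrt{1+2\pi+\tfrac{69}{98}\pi^2}-\tfrac{24}7\pi\leq3-\tfrac37\pi-\tfrac14\pi^2.
\]
Insert this in \eqref{Nz}, and replace $\beta$ by $\beta_0$ and $C$ by $\frac76$. With $\pi=\frac25+\epsilon$,
\[
N/z\geq3-\tfrac{341}{21}\pi+\tfrac{105}4\pi^2-\tfrac{21}2\pi^3\geq0.03-0.3|\epsilon|+10\epsilon^2>0.
\]

\emph{Step 3.} There remain the times $\eta\geq T$ with $\frac12y\leq x_3-\frac14$. Here $x\geq\frac12-x_3>0.1$. We have $\lambda_j=2z+\theta$, where
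\[
\theta=x_3-\tfrac14-2\pi y=\theta_0+(x_3-\tfrac14)(2x-1),\qquad \theta_0=\tfrac x2-2(x-\tfrac12)^2.
\]
Put $w=x-\frac13$ and $J=\frac58-2x+2\theta$. By \eqref{N} and Proposition \ref{after},
\begin{equation}\label{tail}
N\geq z^2-2Jz+\tfrac7{90}+\tfrac78w^2-\theta^2.
\end{equation}

If $\theta\geq0$ and $x\leq\frac12$, then $\theta\leq\theta_0\leq\frac x2$ and $J\leq-4x^2+3x-\frac38\leq\frac3{16}$. Since $\frac78w^2-\frac14x^2\geq-\frac7{180}$, we get $N\geq\frac7{180}-\frac9{256}>0$.

If $\theta\geq0$ and $x\geq\frac12$, then $\theta\leq\frac x2+\frac3{20}(2x-1)=\frac45w+\frac7{60}$ and $J\leq\frac18$. Since $\frac78w^2-(\frac45w+\frac7{60})^2\geq-0.051$, we get $N\geq\frac7{90}-0.051-\frac1{64}>0$.

If $\theta<0$, then $y>0$, so $x<\frac25$. Moreover $|\theta|\leq2(1-x)(\frac25-x)-\frac3{20}$. This forces $x<\frac13$, and by convexity $|\theta|\leq1.7|w|$, where $|w|\leq\frac7{30}$. Proposition \ref{pointwise}(2) gives $|\theta|\leq4z$. Also $J-\theta\leq\frac18+\frac x2-2x^2\leq\frac5{32}$. Hence $z^2-2Jz\geq\frac12\theta^2-(\frac5{32})^2$, and \eqref{tail} gives
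\[
N\geq\tfrac7{90}-\big(\tfrac5{32}\big)^2-0.57\big(\tfrac7{30}\big)^2>0.\qedhere
\]
\end{proof}

\section{Uniqueness of the Threshold}\label{end}
Near $p_2$ the functions $\omega_1,\omega_2,y_1,y_2$ are coordinates on the phase space. The linearization at $p_2$ is $u''+(d-\frac13)u'=\cM(p_2)u$. The matrix $\cM(p_2)$ has the eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues
\[
2z_*^2(a/m_*-2a+4b)>0\qquad\text{and}\qquad-2z_*^2(a/m_*-4b)<0.
\]
So $p_2$ is hyperbolic, and its stable manifold is a hypersurface. Let $\mathbf e$ be an unstable eigenvector, with the sign chosen so that $m$ decreases along it.

\begin{lemma}\label{growth}
If $h\in\mathcal B$, then $u_1$ and $u_2$ are positive on $\mathbb R$, and $u_1+u_2\to+\infty$.
\end{lemma}
\begin{proof}
Put $v_j=u_j'+\lambda_ju_j$. Proposition \ref{lin} becomes
\[
u_j'=-\lambda_ju_j+v_j,\qquad v_j'=(\lambda_j-S)v_j+N_ju_j+\cM_{jk}u_k.
\]
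The off-diagonal coefficients of this system are nonnegative by Lemmas \ref{off}, \ref{diag23} and \ref{diag1}. The four unknowns are initially positive by \eqref{u0}, and the jump at $T$ can only increase $v_j$. So all four stay positive.

Put $U=u_1+u_2$ and $r=U'/U$. There are constants $c>0$ and $\Lambda>0$ such that, for large $\eta$,
\[
\cM_{jj}+\cM_{kj}\geq c,\qquad \lambda_j\leq\Lambda\leq S.
\]
Then $r\geq-\Lambda$ and $r'\geq c-r(S+r)$. For a small $\epsilon>0$, this gives $r'\geq c/2$ whenever $r\leq\epsilon$. Hence $r\geq\epsilon$ eventually.
\end{proof}

\begin{lemma}\label{side}
Let $h_0\in\mathcal B$. Every $h<h_0$ close to $h_0$ lies in $\mathcal A$, and every $h>h_0$ close to $h_0$ lies in $\mathcal C$.
\end{lemma}
\begin{proof}
A solution of the variational equation along $\gamma_{h_0}$ either is tangent to the stable manifold and decays, or has direction converging to $\pm\mathbf e$. By Lemma \ref{growth}, $\partial_h\log m=-(u_1+u_2)\to-\infty$. So the direction of $\partial_h\gamma_h$ converges to $+\mathbf e$.

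Fix a large $\eta_1$. Then $h\mapsto\gamma_h(\eta_1)$ crosses the local stable manifold transversally at $h_0$, towards the side of $+\mathbf e$. As $h\to h_0^\pm$, the curve $\gamma_h$ therefore follows the branch of the unstable manifold tangent to $\pm\mathbf e$. Near $p_2$, the branch tangent to $-\mathbf e$ lies in $\{m>m_*\}$. The other branch lies in $\{m<m_*,\ \Pi>\Pi_*\}$, by \eqref{Pi}. Both sets are open, so Lemma \ref{open} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sets $\mathcal A$ and $\mathcal C$ are open, disjoint and nonempty. So $\mathcal B$ is nonempty and closed. It is bounded by Lemma \ref{open} and discrete by Lemma \ref{side}, hence finite.

Suppose that $h_1<h_2$ are consecutive points of $\mathcal B$. The interval $(h_1,h_2)$ lies in $\mathcal A\cup\mathcal C$, and it meets both sets by Lemma \ref{side}. This contradicts connectedness. Hence $\mathcal B=\{h_*\}$, $\mathcal A=[0,h_*)$ and $\mathcal C=(h_*,\infty)$. Parts 1--3 follow from Lemma \ref{tri}.

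It remains to distinguish the homothety classes. A complete $g_h$ is not flat, and its curvature tends to zero at infinity. So its isometry group is compact, and the identity component has the same orbits as $G$. A homothety between two of these metrics therefore preserves the zero section. Both metrics induce the same metric on it, so the homothety is an isometry. It preserves the principal curvatures $\pm h$.
\end{proof}

\begin{remark}
The branch tangent to $-\mathbf e$ represents the conically singular metric of \cite[Theorem 5.4]{Chi}. By the proof of Lemma \ref{side}, that metric is a limit, away from its vertex, of rescalings of the smooth metrics $g_h$ as $h\uparrow h_*$.
\end{remark}

The table summarizes the classification.
\begin{center}
\begin{tabular}{l|l|l}
\hline
Parameter & Integral curve & Metric\\
\hline
$|h|<h_*$ & converges to $p_1$ & AC, normal Einstein link\\
$h=\pm h_*$ & converges to $p_2$ or a permutation of it & AC, alternative Einstein link\\
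$|h|>h_*$ & blows up in finite time & incomplete\\
\hline
\end{tabular}
\end{center}

\end{document}
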